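# An exact criterion for the long-time imbalance in the Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a density wave survives forever in the non-interacting Aubry-André chain. Let $\lambda=\Delta/2J$, and let $q_n$ be the continued fraction denominators of the frequency. For every irrational frequency and every $\lambda>0$, the long-time imbalance between even and odd sites is positive if and only if the sum of $q_{n+1}/(q_n\lambda^{q_n})$ over the odd $q_n$ converges. For the golden mean this proves that the imbalance is positive exactly when $\Delta>2J$, and in particular that it vanishes at the self-dual point. For other frequencies the imbalance stays positive although the chain has no localized state. The criterion extends to density waves of arbitrary wave number.

## 1. Introduction

A quasiperiodic potential can stop a particle from crossing a lattice. The simplest setting for this effect is the Aubry-André model [1], which has hopping $J$ and an incommensurate cosine potential of amplitude $\Delta$. Domínguez-Castro and Paredes [2] compared several signatures of its transition numerically. Among them is the imbalance between even and odd sites, the quantity measured with ultracold atoms [3] and widely used in simulations [4]. At a Fibonacci approximant of the golden mean, they found that its long-time value is zero for $\Delta<2J$ and positive for $\Delta>2J$.

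The spectral transition is well understood [5–7]. Let $p_n/q_n$ be the convergents of the frequency, and put $\beta=\limsup q_n^{-1}\ln q_{n+1}$. Avila, You and Zhou [7] proved that the spectrum is singular continuous for $1<\Delta/2J<e^\beta$, and pure point for almost every phase when $\Delta/2J>e^\beta$. Both types occur on the dividing line [8]. At $\Delta=2J$, Li and You [9] proved diffusive spreading for almost every frequency.

None of these results decides the imbalance. A particle can spread while remembering its sublattice, and a localized state can have equal weight on the two sublattices. We know of no earlier proof that locates the transition of the imbalance, even for the golden mean.

Here we locate it for every irrational frequency, with no exceptional value of the coupling. The answer differs in general from the localization threshold. Section 2 defines the observable and states the theorem. Section 3 turns the question into one about conserved quantities and collects the known results that we use. Section 4 proves four stationary lemmas. Section 5 deduces the theorem and its consequences, and section 6 summarizes.

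## 2. Model

We measure energy in units of $J$ and time in units of $\hbar/J$. After the gauge change $u_j\to(-1)^ju_j$, the Hamiltonian on $\ell^2(\mathbb Z)$ is

$$(H_\theta u)_j=u_{j+1}+u_{j-1}+2\lambda\cos2\pi(\theta+j\alpha)\,u_j,\qquad \lambda=\frac{\Delta}{2J}>0. \tag{1}$$

The frequency $\alpha\in(0,1)$, called $\beta$ in [2], is irrational. We write $e(x)=e^{2\pi ix}$ and $\eta=\pi\alpha$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The relaxation of a density wave of wave number $\kappa$ is described by

$$M_\kappa(t)=\int_0^1\! d\theta\sum_j e(\kappa j)\,|\langle j|e^{-itH_\theta}|0\rangle|^2,\qquad M_\kappa=\lim_{T\to\infty}\frac1T\int_0^TM_\kappa(t)\,dt. \tag{2}$$

For the imbalance we start, as in the experiments, from even sites occupied without mutual phase coherence. Examples are one free fermion on each even site, or a single particle averaged over random phases on those sites. The imbalance at time $t$ is then the average of the integrand of $M_{1/2}(t)$ over the phases $\theta+l\alpha$ with $l$ even. These phases are equidistributed and the integrand is continuous. So, for every $\theta$, the imbalance of the infinite chain is $M_{1/2}(t)$, and its long-time value is $I=M_{1/2}$.

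**Theorem.** *Let $\alpha$ be irrational, $\lambda>0$ and $\kappa\notin\alpha\mathbb Z+\mathbb Z$. Then $M_\kappa\ge0$, and*

$$M_\kappa>0\iff\sum_n\varepsilon_n<\infty,\qquad \varepsilon_n=\frac{q_{n+1}\|q_n\kappa\|}{q_n\lambda^{q_n}}. \tag{3}$$

*In particular,*

$$I>0\iff\sum_{n:\ q_n\ \mathrm{odd}}\frac{q_{n+1}}{q_n\lambda^{q_n}}<\infty. \tag{4}$$

The combination $q_{n+1}\|q_n\kappa\|$ also governs the spectral transition of the Maryland model [10], where the phase plays the role of $\kappa$.

## 3. Properties of the Aubry-André model

Write $H=U+U^*+\lambda(V+V^*)$ with unitaries obeying $UV=e(\alpha)VU$. They have two realizations, exchanged by Aubry duality:

- Direct: $(Uu)_j=u_{j+1}$ and $(Vu)_j=e(x+j\alpha)u_j$.
- Dual: $(Uu)_j=e(x+j\alpha)u_j$ and $(Vu)_j=u_{j-1}$.

The monomials $W_{r,s}=e^{-i\eta rs}U^rV^s$ satisfy

$$W_{r,s}W_{r',s'}=e^{i\eta(rs'-sr')}W_{r+r',s+s'}.$$

Let $\mathcal H$ be the Hilbert space of series $A=\sum a_{r,s}W_{r,s}$ with $\sum|a_{r,s}|^2<\infty$, and let $\tau(A)=a_{0,0}$ be the trace. In either realization, Fourier expansion in $x$ identifies $\mathcal H$ with the kernels such that

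$$A_x(j+1,l+1)=A_{x+\alpha}(j,l),\qquad \int\sum_j|A_x(j,0)|^2dx<\infty. \tag{5}$$

Then $\tau(A)=\int A_x(0,0)\,dx$. A kernel with the first property in (5) is called *covariant*. Let $H^\kappa$ be obtained from $H$ by $U\to e(\kappa)U$. The following lemma is the Mazur–Suzuki principle [11] in our setting.

**Lemma 1.** *The limit $M_\kappa$ exists and is nonnegative. It is positive if and only if some $A\in\mathcal H$ satisfies*

$$H^\kappa A=AH,\qquad \tau(A)\ne0. \tag{6}$$

*In that case $A$ can be chosen so that, in either realization, $A_x$ is a contraction for almost every $x$.*

*Proof.* In the direct realization $H^\kappa=\Gamma^{-1}H\Gamma$, where $\Gamma$ multiplies by $e(\kappa j)$. Hence $M_\kappa(t)=\tau(e^{itH^\kappa}e^{-itH})=\langle1,e^{it\mathcal L}1\rangle$, where $\mathcal LA=H^\kappa A-AH$ is bounded and self-adjoint on $\mathcal H$. By the mean ergodic theorem, $M_\kappa$ is the squared norm of the projection of $1$ onto $\ker\mathcal L$. This projection is a limit of averages of unitaries. Along a subsequence the convergence is entrywise for almost every $x$, so the limit is a contraction. ∎

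The wave numbers excluded from the theorem never relax. For $\kappa=l\alpha$, the operator $A=V^{-l}H^{|l|}$ solves (6) with $\tau(A)=\lambda^{|l|}$.

For $\lambda\ne1$, let $h_x$ be the operator (1) with phase $x$ and coupling $\mu=\min(\lambda,1/\lambda)$. For $\lambda>1$ the dual realization gives $H=\lambda h_x$ and $H^\kappa=\lambda h_{x+\kappa}$. Let $\Sigma$ be the spectrum of $h_x$, $N$ its integrated density of states, and

$$T(x)=\begin{pmatrix}E-2\mu\cos2\pi x&-1\\1&0\end{pmatrix}.$$

"Almost every $E$" refers to the measure $dN$, under which $N(E)$ is uniform on $[0,1]$. We use two known results, valid for every irrational $\alpha$.

**(P1)** The measure $dN$ is absolutely continuous, and $h_x$ has purely absolutely continuous spectrum for almost every $x$ [6]. The Lyapunov exponent vanishes on $\Sigma$ [12], so the Thouless formula gives $\int\ln|E-E'|\,dN(E')=0$ for $E\in\Sigma$.

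**(P2)** For almost every $E$ there are an analytic periodic real function $\varphi$ and an analytic periodic invertible matrix $B$, with complex conjugate columns, such that

$$T(x)B(x)=B(x+\alpha)\,\mathrm{diag}(e^{i\varphi(x)},e^{-i\varphi(x)}). \tag{7}$$

The mean of $\varphi$ is $\bar\varphi\equiv\pm\pi N(E)\pmod\pi$. If $\beta>0$, then $\varphi$ and $B^{\pm1}$ can be taken bounded and holomorphic in any prescribed strip $2\pi|\mathrm{Im}\,x|\le c\ln(1/\mu)$ with $c<1$.

The first part of (P2) is Theorem 1.2 of [13]. The statement on the strip is the combination of almost reducibility [14] with the local theorem of [13, 15] that underlies section 4 of [7] (Theorems 2.1 and 2.3 of its arXiv version).

The first column of $B(x)$ is the initial condition of a bounded solution $u_x$ of $h_xu=Eu$. The solutions $u_x$ and $\bar u_x$ are independent, so $u_x(j)$ never vanishes, and

$$u_x(j+1)=e^{i\varphi(x)}u_{x+\alpha}(j). \tag{8}$$

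We write $S_lf(x)=\sum_{j=0}^{l-1}f(x+j\alpha)$. In $S_{q_n}\varphi$ the Fourier mode $k\ne0$ is multiplied by a factor that is $O(|k|)$ and tends to zero with $n$. Hence $S_{q_n}\varphi-q_n\bar\varphi\to0$ uniformly.

Finally, let $a_n$ be the partial quotients of $\alpha$ and $\delta_n=q_n\alpha-p_n$. Recall that $1/(q_n+q_{n+1})<|\delta_n|<1/q_{n+1}$. The next lemma is a weak form of a result of Kraaikamp and Liardet [16].

**Lemma 2.** *If $\|q_n\kappa\|=o(q_n/q_{n+1})$, then $\kappa\in\alpha\mathbb Z+\mathbb Z$.*

*Proof.* Let $m_n$ be the integer nearest to $q_n\kappa$. Since $a_{n+1}\le q_{n+1}/q_n$, the integer $m_{n+1}-a_{n+1}m_n-m_{n-1}$ tends to zero, so it eventually vanishes. Thus $m_n=kq_n+lp_n$ for fixed integers $k,l$ and all large $n$. Therefore $\kappa=\lim m_n/q_n=k+l\alpha$. ∎

From now on $\kappa\notin\alpha\mathbb Z+\mathbb Z$. By Lemma 2, the series in (3) diverges whenever $\lambda\le1$.

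## 4. Time independent results

We begin with $\lambda>1$. In [7], localized states are obtained by removing the $x$ dependence of $\varphi$. To conserve a density wave it suffices to remove only the difference $\psi(x)=\varphi(x+\kappa)-\varphi(x)$.

**Lemma 3.** *Let $\lambda>1$. For almost every $E$, the equation*

$$\xi(x+\alpha)=e^{i\psi(x)}\xi(x) \tag{9}$$

*has a measurable solution with $|\xi|=1$ if and only if $\sum\varepsilon_n<\infty$.*

*Proof.* Put $\hat\chi_0=0$ and $\hat\chi_k=\hat\psi_k/(e(k\alpha)-1)$ for $k\neq0$. If $\hat\chi\in\ell^2$, then $\xi=e^{i\chi}$ solves (9). When $\beta=0$ the series $\sum\varepsilon_n$ converges and $\hat\chi_k$ decays exponentially, so there is nothing more to prove.

Assume $\beta>0$ and use (P2) with $c=3/4$, so that $|\hat\varphi_k|\le C\lambda^{-3|k|/4}$. Call $n$ *resonant* if $q_{n+1}\|q_n\kappa\|\ge\lambda^{q_n/2}$. The sum of $\varepsilon_n$ over the other indices is finite.

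*Size of a resonant mode.* Let $n$ be large and resonant, and write $q=q_n$ and $\delta=\delta_n$, so that $|\delta|\le\lambda^{-q/2}$. Set

$$Q(x)=\sum_{j=0}^{q-1}\varphi(x+jp_n/q)-q\bar\varphi=q\sum_{r\ne0}\hat\varphi_{rq}\,e(rqx).$$

In the strip $2\pi|\mathrm{Im}\,x|\le\frac23\ln\lambda$ we have $Q=o(1)$ and $S_q\varphi=q\bar\varphi+Q+O(q|\delta|)$. There (7) gives

$$\mathrm{tr}\,[T(x+(q-1)\alpha)\cdots T(x)]=2\cos(q\bar\varphi+Q(x))+O(q|\delta|).$$

We compare the $q$-th Fourier coefficients. On the left this is the top coefficient, of modulus exactly $\lambda^{-q}$. The error term contributes $O(q|\delta|\lambda^{-2q/3})$. On the real axis the cosine term equals $2\cos q\bar\varphi-2Q\sin q\bar\varphi+O(q^2\lambda^{-3q/2})$. Hence

$$2q\,|\sin q\bar\varphi|\,|\hat\varphi_q|=\lambda^{-q}(1+o(1)),\qquad |\hat\chi_{q_n}|\asymp\frac{\varepsilon_n}{\|q_nN(E)\|}. \tag{10}$$

*Convergent series.* Since $\int_0^1\min(1,\varepsilon^2/\|qy\|^2)\,dy\le4\varepsilon$, the sum of $|\hat\chi_{q_n}|^2$ over resonant $n$ is finite for almost every $E$.

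The other modes are summable. If $\|k\alpha\|\ge1/(2|k|)$, then $|\hat\chi_k|\le C|k|\lambda^{-3|k|/4}$. Otherwise Legendre's theorem gives $k=rq_n$ with $\|k\alpha\|=|r\delta_n|$, apart from finitely many $k$. In that case

$$|\hat\chi_k|\le C\lambda^{-3|r|q_n/4}\,q_{n+1}\|q_n\kappa\|.$$

This is summable over nonresonant $n$ and all $r\ne0$. It is also summable over resonant $n$ and $|r|\ge2$, because $q_{n+1}\|q_n\kappa\|\le Cq_n\lambda^{q_n}$. Thus $\hat\chi\in\ell^2$.

*Divergent series.* For resonant $n$ let $G_n=\{y\in[0,1]:\|q_ny\|<\varepsilon_n\}$, so that $\sum|G_n|=\infty$. Each $G_n$ consists of $q_n$ arcs. For $n<m$ this gives

$$|G_n\cap G_m|\le|G_n||G_m|+|G_m|\,q_n/q_m,$$

and $\sum_{n<m}q_n\le4q_m$. By Chebyshev's inequality, almost every $y$ belongs to infinitely many $G_n$. By (10), for almost every $E$ there is $c_0\in(0,1/4)$ with $|\hat\chi_{q_n}|\ge c_0$ for infinitely many resonant $n$.

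For such an $n$, let $l=bq$ run over the multiples of $q$ up to $q_{n+1}/2$. The $q$-th Fourier coefficient of $S_l\psi$ has modulus

$$a=|\hat\psi_q|\,\Big|\sum_{j<l}e(j\delta)\Big|=|\hat\chi_q|\,|e(l\delta)-1|.$$

It starts from zero, changes in steps of at most $q|\hat\psi_q|=o(1)$, and eventually exceeds $c_0$. Choose $l$ with $c_0/2\le a\le c_0$. Since $l|\delta|\le1/2$, we have $l|\hat\psi_q|\le\pi a/2\le1$. Then (10) gives $l\|q\kappa\|\le Cq\lambda^q$. The remaining Fourier coefficients of $S_l\psi$ are estimated as follows.

- Those at $k=rq$ with $|r|\ge2$ sum to at most $Cl\|q\kappa\|\lambda^{-3q/2}=o(1)$.
- If $q\nmid k$ and $|k|\le q_{n+1}/2$, then $\|k\alpha\|\ge1/(2q)$ and $\|kl\alpha\|\le|k|/(2q)$. The coefficient is $O(|k\hat\psi_k|)$, and it tends to zero for fixed $k$.
- If $|k|>q_{n+1}/2$, the coefficient is at most $l|\hat\psi_k|\le|k\hat\psi_k|$.

By dominated convergence, $S_l\psi(x)=2a\cos(2\pi qx+\gamma)+o(1)$ uniformly, for some phase $\gamma$. So $e^{iS_l\psi}$ does not tend to $1$ in $L^2$. But a solution of (9) would give $e^{iS_l\psi(x)}=\xi(x+l\alpha)/\xi(x)\to1$ in $L^2$, because $\|l\alpha\|\le1/(2q)$. Hence there is no solution. ∎

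Given a solution of (9), equation (8) shows that

$$K_x(j,l)=\xi(x)\,u_{x+\kappa}(j)\,\overline{u_x(l)} \tag{11}$$

is a bounded covariant kernel. It solves the eigenvalue equation of $h_{x+\kappa}$ in $j$, and that of $h_x$ in $l$, both at energy $E$. We must exclude that its trace vanishes at all energies. We use difference equations of the kind introduced by Riedel for $\kappa=0$ [17].

**Lemma 4.** *If $\lambda>1$ and $\sum\varepsilon_n<\infty$, then $\int K_x(0,0)\,dx\ne0$ for a set of energies of positive $dN$ measure.*

*Proof.* By covariance, $K_x(j,l)$ depends only on $d=j-l$ and $y=x+\kappa/2+(j+l)\alpha/2$. Write it as $\sum_mf_{m,d}\,e(my)$. With $\phi_d=\pi\kappa+d\eta$, the two eigenvalue equations become

$$e^{\pm im\eta}f_{m,d+1}+e^{\mp im\eta}f_{m,d-1}+\mu\big(e^{\pm i\phi_d}f_{m-1,d}+e^{\mp i\phi_d}f_{m+1,d}\big)=Ef_{m,d}.$$

Eliminate $f_{m,-1}$ from the pair at $d=0$, and $f_{m,2}$ from the pair at $d=1$. Put $X_m=f_{m,0}$, $Y_m=f_{m,1}$, $s_m=\sin m\eta$ and $s^\pm_m=\sin(m\eta\pm\pi\kappa)$. The result is

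$$\begin{aligned}\mu(s_m^-X_{m+1}+s_m^+X_{m-1})+s_{2m}Y_m&=Es_mX_m,\\ \mu(s_{m+1}^+Y_{m+1}+s_{m-1}^-Y_{m-1})+s_{2m}X_m&=Es_mY_m.\end{aligned} \tag{12}$$

No $s_m^\pm$ vanishes, so (12) has a four-dimensional space of solutions. For two solutions, the Wronskian

$$s_m^-(X_{m+1}Y'_m-X'_{m+1}Y_m)+s_{m+1}^+(Y_{m+1}X'_m-Y'_{m+1}X_m)$$

is independent of $m$. To see this, multiply the two lines of (12) by $Y'_m$ and $X'_m$, add, and antisymmetrize. The Wronskian is a nondegenerate skew form.

The kernels $K$ and $\bar K$ give two solutions of (12). They are independent, because $u_{x+\kappa}$ and $\bar u_{x+\kappa}$ are independent and $u_x(0)\ne0$. They tend to zero as $m\to\infty$ by the Riemann–Lebesgue lemma. So the Wronskian vanishes on the plane $D$ that they span, and $D$ equals its own skew-orthogonal complement.

Let $(X',Y')$ be the solution with $Y'_1=1$ and $X'_0=X'_1=Y'_0=0$. Its Wronskian with any $(X,Y)$ is $-s_1^+X_0$. If $\int K_x(0,0)\,dx=0$, then $X_0$ vanishes on $D$. Consequently $(X',Y')\in D$, and $E$ belongs to

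$$Z=\{E\in\Sigma:\ \sup_{m\ge1}|Y'_m(E)|<\infty\}.$$

It remains to show that $Z$ does not have full $dN$ measure.

By induction, $Y'_m$ is a polynomial in $E$ of degree $m-1$, with leading coefficient

$$\ell_m=\lambda^{m-1}\prod_{k=1}^{m-1}\frac{s_k}{s_{k+1}^+}.$$

Take $m=q=q_n$. The function $\ln\max(|2\sin\pi x|,1/q)$ has mean $O(1/q)$ and variation $O(\ln q)$, and $|2s_k|\ge2/q$ for $0<k<q$. The Denjoy–Koksma inequality therefore gives $\prod|2s_k|\ge q^{-C}$ and $\prod|2s^+_{k+1}|\le q^C$. Thus $|\ell_q|\ge q^{-2C}\lambda^{q-1}$.

Suppose that $Z$ has full measure. The compact sets $Z_R=\{E\in\Sigma:\sup_m|Y'_m|\le R\}$ then have measure tending to one. By (P1) and dominated convergence, the logarithmic energy of the normalized restriction of $dN$ to $Z_R$ tends to zero. Hence some $Z_R$ has logarithmic capacity greater than $\lambda^{-1/2}$. On a compact set, the maximum modulus of a monic polynomial is at least the capacity raised to the degree [18]. We obtain $R\ge q^{-2C}\lambda^{(q-1)/2}$ for all large $q=q_n$, a contradiction. ∎

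At the self-dual point (P2) is not available, and we use an algebraic argument instead. Define

$$P_0=1,\qquad P_1=E,\qquad P_{n+1}=EP_n-4s_n^2P_{n-1},\qquad {n\brack j}=\prod_{i=1}^j\frac{s_{n-i+1}}{s_i},$$

with ${n\brack j}=0$ unless $0\le j\le n$. The $P_n$ are the characteristic polynomials of finite blocks in the chiral gauge [19, 20]. Our use of them was prompted by Li and You [9], who bound the norm of $P_{q_n}(H)$ when $a_{n+1}$ is large. We need an exact expansion that holds at every frequency. At rational frequency it reduces to Chambers' formula [21].

**Lemma 5.** *For $\lambda=1$,*

$$P_n(H)=\sum_{j,k=0}^n{n\brack j}{n\brack k}W_{j+k-n,\,j-k}. \tag{13}$$

*Proof.* The cases $n=0,1$ are immediate. Multiply the right side of (13) by $H$ and extract the coefficient of $W_{j+k-n-1,\,j-k}$. Put $j'=n+1-j$ and $k'=n+1-k$, and use

$${n\brack j}={n+1\brack j}\frac{s_{j'}}{s_{n+1}},\qquad {n\brack j-1}={n+1\brack j}\frac{s_j}{s_{n+1}},\qquad {n-1\brack j-1}={n+1\brack j}\frac{s_js_{j'}}{s_ns_{n+1}}.$$

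The recurrence for $P_{n+1}$ reduces to

$$s_js_ke^{i\eta(j-k)}+s_{j'}s_{k'}e^{i\eta(j'-k')}+s_js_{k'}e^{i\eta(k'-j)}+s_{j'}s_ke^{i\eta(k-j')}=s_{n+1}^2+4s_js_{j'}s_ks_{k'}.$$

With $c_m=\cos2m\eta$, both sides expand to $1+\frac12(c_{j-k}+c_{j-k'}-c_j-c_{j'}-c_k-c_{k'})$. ∎

We now choose degrees at which the four corner terms of (13) control the others. Let $\vartheta_m=q_m|\delta_m|$, and set

$$n_m=\begin{cases}q_m,&\vartheta_m\le2/5,\\ q_m+q_{m-1},&\vartheta_m>2/5.\end{cases} \tag{14}$$

Let $p$ be $p_m$ or $p_m+p_{m-1}$ accordingly. For $n=n_m$, write $\delta=n\alpha-p$ and $\vartheta=n|\delta|$.

**Lemma 6.** *For large $m$ and $n=n_m$, we have $\vartheta\le5/8$ and $\sum_{0<j<n}{n\brack j}^2\le C\vartheta^2$.*

*Proof.* In the second case of (14), put $y=q_{m-1}/q_m$. The signs of $\delta_m$ alternate, and $q_m|\delta_{m-1}|+q_{m-1}|\delta_m|=1$. Hence

$$\vartheta=(1+y)\big(1-(1+y)\vartheta_m\big)\le\frac1{4\vartheta_m}<\frac58.$$

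Replacing $\alpha$ by $-\alpha$ if necessary, we assume $\delta>0$. For $1\le i\le n/2$, let $k_i\in(-n/2,n/2]$ be congruent to $ip$ modulo $n$. These integers are distinct and nonzero. Moreover, $i\alpha\equiv x_i=(k_i+i\delta)/n$ modulo $1$, with $0<i\delta\le5/16$.

We first claim that, for every integer $L\ge1$,

$$\#\{i\le n/2:\ -L\le k_i<0\}\le\rho L, \tag{15}$$

where $\rho=1$ in the first case of (14) and $\rho=2/3$ in the second. The first case is trivial.

In the second case $q_{m-1}p\equiv1\pmod n$. So the value $-k$ occurs only if the fractional part of $k\omega$ is at least $1/2$, where $\omega=q_{m-1}/n<1/2$. For $k=1,2,\dots$ these fractional parts form alternating runs below and above $1/2$, beginning below. Each run has length $L_0$ or $L_0+1$, where $L_0=\lfloor1/(2\omega)\rfloor\ge1$. This includes the first run, since $1/(2\omega)$ is not an integer for large $m$. As $L_0+1\le2L_0$, (15) follows. In both cases $\rho\vartheta\le5/12$.

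By the symmetry $j\to n-j$, it suffices to consider $j\le n/2$. Put $L=|k_j|$. Since $\delta<\|x_i\|$, each ratio $\sin\pi(x_i-\delta)/\sin\pi x_i$ is positive, and it is at most $1-\sin\pi\delta\cot\pi x_i$. Therefore

$$\left|{n\brack j}\right|\le\frac{C\vartheta}{L}\exp\Big(-\sin\pi\delta\sum_{i=1}^{j-1}\cot\pi x_i\Big). \tag{16}$$

Pair $i$ with $j-i$, and note that $|k_i|$ and $|k_{j-i}|$ differ by at most $L$. If both exceed $4L$, then

$$|\cot\pi x_i+\cot\pi x_{j-i}|=\frac{|\sin\pi x_j|}{|\sin\pi x_i\,\sin\pi x_{j-i}|}\le\frac{CnL}{k_i^2}.$$

Such pairs contribute $O(n)$ in total.

All other indices have $|k_i|\le5L$. Among them, $-\cot\pi x_i\le1$ if $k_i>0$, and $-\cot\pi x_i\le n/(\pi|k_i|)+Cn/k_i^2$ if $k_i<0$. Summation by parts with (15) gives

$$-\sum_{i=1}^{j-1}\cot\pi x_i\le\frac{\rho n}{\pi}\ln(5L)+Cn.$$

Thus (16) is at most $C\vartheta L^{\rho\vartheta-1}\le C\vartheta L^{-7/12}$. Each $L$ occurs for at most two values of $j\le n/2$, and $\sum L^{-7/6}$ converges. ∎

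## 5. Time dependent results

We now prove the theorem in three steps.

**Relaxation at $\lambda=1$.** Suppose that $A=\sum a_{r,s}W_{r,s}$ solves (6), so that $a_{0,0}\ne0$. Take $n=n_m$, and let $g_{r,s}$ be the coefficients in (13). Multiply $P_n(H^\kappa)A=AP_n(H)$ by $U^{-n}$ and take the trace. This gives

$$\sum_{r,s}g_{r,s}\big[e(r\kappa)e^{-i\eta ns}-e^{i\eta ns}\big]\,a_{n-r,-s}=0. \tag{17}$$

The four corners have $g_{r,s}=1$. The corner $(n,0)$ contributes a term of modulus $2|a_{0,0}\sin\pi n\kappa|$. The corner $(-n,0)$ contributes $o(\|n\kappa\|)$, because $a_{2n,0}\to0$. At $(0,\pm n)$ the bracket has modulus at most $2\pi\vartheta$, so these two corners contribute $o(\vartheta)$.

By Lemma 6, the remaining $g_{r,s}$ have $\ell^2$ norm $O(\vartheta)$. For fixed $(n-r,s)\ne(0,0)$, the coefficient $g_{r,s}$ contains the factor $s_n$ and has fixed denominators, so it is $O(\vartheta/n)$. After division by $\vartheta$, these coefficients are therefore bounded in $\ell^2$ and tend to zero at each fixed value of $(n-r,-s)$. Since $a\in\ell^2$, they contribute $o(\vartheta)$ to (17). We conclude that

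$$\|n_m\kappa\|=o(\vartheta). \tag{18}$$

If $\vartheta_m\le2/5$, this says $\|q_m\kappa\|=o(\vartheta_m)$. If $\vartheta_m>2/5$, there are three possibilities.

- If $\vartheta_{m-1}\le2/5$, then $q_m=n_m-n_{m-1}$.
- If $\vartheta_{m-1}>2/5\ge\vartheta_{m-2}$, then $q_m=n_m-n_{m-1}+n_{m-2}$.
- If all three exceed $2/5$, use $1/\vartheta_m=a_{m+1}+[0;a_{m+2},\dots]+q_{m-1}/q_m$. It gives $a_{m-1},a_{m+1}\le2$, and then $5/2>1/\vartheta_{m-1}\ge a_m+2/3$. So $a_m=1$ and $q_m=n_{m-1}$.

In each case (18) gives $\|q_m\kappa\|=o(1)=o(\vartheta_m)$. Thus $\|q_m\kappa\|=o(q_m/q_{m+1})$ along the whole sequence, contrary to Lemma 2. Hence $M_\kappa=0$.

**Relaxation at $\lambda\ne1$ when the series diverges.** Suppose that $M_\kappa>0$, and take the contractions of Lemma 1. For $\lambda>1$, let $A'_x=A_x$ in the dual realization and $(\kappa_1,\kappa_2)=(0,\kappa)$. For $\lambda<1$, let $A'_x=\Gamma A_x$ in the direct realization and $(\kappa_1,\kappa_2)=(\kappa,0)$. In both cases

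$$h_{x+\kappa_2}A'_x=A'_xh_x,\qquad A'_x(j+1,l+1)=e(\kappa_1)A'_{x+\alpha}(j,l).$$

By (P1), the complex measure $\langle j|A'_x\mathbf 1_{dE}(h_x)|l\rangle$ has a density $K^E_x(j,l)$. This density is jointly measurable, being a limit of Poisson integrals. It inherits the covariance of $A'$ and solves the eigenvalue equations in $j$ and in $l$.

A $dN$-null set has zero spectral projection for almost every $x$. Since $A'\ne0$, we can therefore choose $E$ with $K^E\not\equiv0$ outside any prescribed $dN$-null set. Write $u^+=u$ and $u^-=\bar u$, and expand

$$K^E_x(j,l)=\sum_{\sigma,\sigma'=\pm}b_{\sigma\sigma'}(x)\,u^\sigma_{x+\kappa_2}(j)\,u^{\sigma'}_x(l).$$

By (8), each coefficient $b=b_{\sigma\sigma'}$ satisfies

$$e(\kappa_1)\,b(x+\alpha)=e^{i\sigma\varphi(x+\kappa_2)+i\sigma'\varphi(x)}\,b(x). \tag{19}$$

By ergodicity $|b|$ is constant, and at least one of the four coefficients is nonzero.

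If $\sigma=\sigma'$, iterate (19) $q_n$ times. Since $b(\cdot+q_n\alpha)\to b$ in $L^2$ and $S_{q_n}\varphi-q_n\bar\varphi\to0$, we get $e(q_n(N(E)\pm\kappa_1))\to1$ for one choice of sign. By the Riemann–Lebesgue lemma, this holds only on a null set of values of $N(E)$, which we exclude.

If $\sigma\ne\sigma'$ and $\lambda<1$, equation (19) reads $e(\kappa)b(x+\alpha)=b(x)$. Fourier expansion gives $b=0$, because $\kappa\notin\alpha\mathbb Z+\mathbb Z$.

If $\sigma\ne\sigma'$ and $\lambda>1$, a multiple of $b$ or $\bar b$ solves (9), contrary to Lemma 3. All cases are excluded, so $M_\kappa=0$.

**Persistence when the series converges.** Here $\lambda>1$. For $R>0$, consider the pairs $(E,K)$ in which $E\in\Sigma$ and $K$ is a covariant kernel that solves the same two eigenvalue equations as (11), with

$$|K|\le R,\qquad \mathrm{Re}\int K_x(0,0)\,dx\ge1/R.$$

In the weak-* topology these pairs form a compact metrizable set. Its projection $G$ onto the energy axis is therefore compact and admits a Borel section $E\mapsto K^E$. We take a jointly measurable version of this section. By Lemma 4, after multiplying (11) by a constant phase, $G$ has positive $dN$ measure for some $R$. By (P1) it then has positive Lebesgue measure. Define

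$$A_x(j,l)=\int_GK^E_x(j,l)\,dE.$$

This kernel is covariant and satisfies $h_{x+\kappa}A_x=A_xh_x$. Also $\mathrm{Re}\int A_x(0,0)\,dx\ge|G|/R>0$.

It remains to check square summability. For fixed $x$, put $v_E(j)=K^E_x(j,0)$. The eigenvalue equation gives

$$\sum_{|j|\le L}v_E(j)\overline{v_{E'}(j)}=\frac{\big[v_E(j+1)\overline{v_{E'}(j)}-v_E(j)\overline{v_{E'}(j+1)}\big]_{j=-L-1}^{j=L}}{E-E'}.$$

Integrate over $G\times G$ as a principal value. The Hilbert transform is bounded on $L^2$, so each of the four terms on the right contributes at most $CR^2|G|$, uniformly in $L$ and $x$. Hence (5) holds, and $A$ solves (6) in the dual realization. By Lemma 1, $M_\kappa>0$.

This proves (3). Taking $\kappa=1/2$ gives (4). ∎

To read off the consequences, define

$$\beta_{\rm odd}=\limsup_{n:\ q_n\ \mathrm{odd}}\frac{\ln q_{n+1}}{q_n}\le\beta.$$

Consecutive denominators are coprime, so infinitely many are odd. By (4), the imbalance switches on at

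$$\frac{\Delta}{J}=2e^{\beta_{\rm odd}},$$

and the series decides its behavior at the threshold itself.

For the golden mean, and for almost every frequency, $\beta_{\rm odd}=0$. Then $I>0$ exactly when $\Delta>2J$. The imbalance also tends to zero as $\Delta\downarrow2J$. Indeed, by the proof of Lemma 1, $I$ is the infimum over $T$ of the squared norm of $T^{-1}\int_0^Te^{it\mathcal L}1\,dt$. It is therefore upper semicontinuous in $\lambda$.

If $\beta_{\rm odd}<\beta$, then throughout the window $e^{\beta_{\rm odd}}<\lambda<e^\beta$ the imbalance is positive, although the spectrum is purely singular continuous at every phase [7]. For an explicit example, take $a_1=2$ and

$$a_{n+1}=\begin{cases}\lceil e^{q_n^2}\rceil,&q_n\text{ even},\\ 2,&q_n\text{ odd}.\end{cases}$$

The parities of the $q_n$ alternate, $\beta=\infty$ and $\beta_{\rm odd}=0$. For every $\Delta>2J$ there is no localized state, and the time-averaged probability of staying in any finite region tends to zero. Nevertheless $I>0$. The physical reason is that the resonant tunneling events all span even distances, so they preserve the sublattice.

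Conversely, taking $a_{n+1}=2\lceil e^{q_n^2}\rceil$ at the odd denominators gives $I=0$ at every potential strength.

## 6. Final Remarks

The long-time imbalance of the Aubry-André chain is governed by a single explicit series, at every irrational frequency and every potential strength. For the golden mean, the result proves the picture found numerically in [2] and settles the critical point. In general the imbalance detects only resonances with odd denominators, so a positive value does not certify localization. A density wave of period $r$ similarly detects only the denominators not divisible by $r$.

The theorem concerns non-interacting particles, the infinite-time average and an initial state without coherence between the occupied sites. It does not cover a single wave function with equal phases on all even sites. It also gives neither a relaxation rate nor the exponent with which $I$ vanishes as $\Delta\downarrow2J$.
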